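\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
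\newtheorem{lemma}[defi]{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\title{Homogeneous limits of\\ projective special K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete projective special K\"ahler manifold with one non-zero infinitesimal automorphism has a homogeneous pointed limit.
It follows that a cocompact automorphism group is either transitive or discrete.
Homogeneous limits also exist for non-compact manifolds of finite volume and for algebraic prepotentials.
In all these cases, the quaternionic K\"ahler manifolds given by the c-map have an Alekseevsky space as a limit.
The proof shows that, on a minimal set of limits, the Deligne grading of a nilpotent orbit is itself a complex symmetry.
\end{abstract}

\section{Introduction}

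\subsection{Background}

Proofs that complete quaternionic K\"ahler manifolds of positive scalar curvature are symmetric have recently been announced, see e.g.\ \cite{HLW}.
In negative scalar curvature there are many complete examples.
A large share of the explicit ones come from the supergravity c-map, whose input is a projective special K\"ahler (PSK) manifold $M$.

Mantegazza and Saha \cite{MS} described the c-map in terms of the variation of Hodge structure on $M$ and proved that it is a functor.
Every automorphism of $M$ therefore gives an isometry of the output.
This raises a basic question: how much symmetry can a complete PSK manifold have without being homogeneous?

Two extreme situations are understood.
Homogeneous PSK manifolds lead to Alekseevsky spaces, which were classified in \cite{Ale,Cec89,dWVP,Cor96}.
By the work of B\"ohm and Lafuente \cite{BL}, there are no other homogeneous quaternionic K\"ahler manifolds of negative scalar curvature.
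At the other extreme, Cecotti \cite{Cec20} described a dichotomy for special geometries of algebro-geometric origin: they are locally symmetric or have no Killing fields.
This belongs to a circle of results for manifolds with a lattice of symmetries \cite{Fra,Nad}.
Such results do not apply to groups that fail to be unimodular, as the groups of the non-symmetric homogeneous examples do.

Between the extremes lie many complete inhomogeneous examples with continuous symmetry, such as those with cubic prepotential \cite{CHM}.
The closest earlier work on these is by Lindemann \cite{Lin}, who studied the limits of the underlying cubic hypersurfaces along rays.
He showed that the limits always have a continuous symmetry.
He also showed that they are homogeneous in dimension at most two, and when the boundary behaviour is regular.

\subsection{Main results}

We call $M'$ a \emph{limit} of $M$ if there are points $x_k\in M$ such that $(M,x_k)$, with its PSK structure, converges to $(M',x')$ for some $x'\in M'$.
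The precise definition is in \S\ref{ssec:limits}.

\begin{theo*}
Let $M$ be a complete simply connected PSK manifold.
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item The automorphism group of $M$ is not discrete.
\item $M$ is the universal cover of a non-compact PSK manifold of finite volume.
\item Some open subset of $M$ with non-compact closure has a period image that is definable in an o-minimal structure.
This holds, for instance, if the prepotential is algebraic.
\end{enumerate}
Then $M$ has a homogeneous limit.
\end{theo*}

The essential case is (a), which is Theorem \ref{th:main}.
There the prepotential may be transcendental, and a single vector field suffices.
The other two cases are reduced to (a) in Corollary \ref{cor:ends}.
A manifold with cocompact automorphism group is its own only limit, so we obtain the following dichotomy.

\begin{cor*}
If the automorphism group of a complete simply connected PSK manifold is cocompact, then it is transitive or discrete.
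\end{cor*}

No unimodularity or integrality is assumed.
The classification of homogeneous PSK manifolds thus covers all cocompact ones, except for the universal covers of compact PSK orbifolds with no local automorphisms.

The theorem also has a uniform version.
Near any point that is almost fixed by an automorphism close to the identity, the geometry becomes almost homogeneous within a bounded distance (Corollary \ref{cor:margulis}).
The consequences for the c-map are in Corollary \ref{cor:cmap}.

These results do not settle the main open problem of the subject, namely whether a complete quaternionic K\"ahler manifold of finite volume can fail to be locally symmetric, cf.\ \cite{Cor22}.
Nor do they classify compact PSK manifolds.

The strategy of passing to limits in a compact space of pointed objects goes back to Benz\'ecri's work on convex domains \cite{Ben}.
The main new step is Proposition \ref{pr:grading}.
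In a minimal set of limits we find a nilpotent orbit that keeps its type at both of its ends.
This forces its Deligne grading to preserve the manifold.
The algebra of quadrics containing the periods is then its own normaliser, and this produces enough real symmetries to act transitively.

\subsection{Outline}

In \S\ref{sec:prelim} we fix notation and state the results from Hodge theory that we use.
In \S\ref{sec:space} we construct the space of pointed complete PSK manifolds.
Nilpotent symmetries are studied in \S\ref{sec:nil}.
The theorem and its consequences are proved in \S\ref{sec:main}.

\section{Preliminaries, notation, and conventions}\label{sec:prelim}

\subsection{Periods}

Let $(V,Q)$ be a real symplectic vector space of dimension $2n+2\ge4$, and let $G=\mathrm{Sp}(V)$.
On $V_\C$ we put
\begin{equation}
h(u,v)=\I Q(u,\ol v),\qquad h(u)=h(u,u),\qquad \cP=\{[v]\in\Pj(V_\C)\mid h(v)>0\}.
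\end{equation}
Let $D$ be the period domain of polarised Hodge structures on $V$ with Hodge numbers $(1,n,n,1)$.
The form $h$ is positive on $V^{3,0}\oplus V^{1,2}$ and negative on $V^{2,1}\oplus V^{0,3}$.
Changing its sign on the second space gives the Hodge norm.
The group $G$ acts properly and transitively on $D$.
We fix a reference point $F_0\in D$.

By \cite{Cor98,Fre,MS}, a simply connected PSK manifold $M$ of complex dimension $n$ is the same as a horizontal holomorphic map $x\mapsto F_x\in D$ for which $x\mapsto F^3_x\in\cP$ is an immersion.
The cone $\wt M$ of non-zero vectors $\Omega\in F^3_x$ is then Lagrangian, with tangent spaces $F^2_x$.
It determines the filtration, since $F^1_x=(F^3_x)^\perp$.
For a curve $\Omega(t)\in F^3_{x(t)}$, the metric is
\begin{equation}\label{eq:metric}
|\dot x|^2=-h(\dot\Omega^{2,1})/h(\Omega),
\end{equation}
and $-\log h(\Omega)$ is a K\"ahler potential.
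We write $\norm{\cdot}_x$ for the Hodge norm at $F_x$, and for the associated operator norm.
All manifolds are connected.

\begin{lemma}[cf.\ \cite{Lu}]\label{lemma:Lu}
Let $M$ be complete.
Then the map $M\to D$ is Lipschitz for the invariant metric of $D$, with a constant depending only on $n$.
Every holomorphic map $\C\to M$ is constant.
\end{lemma}
\begin{proof}
By \cite{Lu}, the metric pulled back from $D$ is K\"ahler, with holomorphic sectional curvature at most a negative constant depending on $n$.
This gives the second claim.
The curvature formula of special geometry gives $\mathrm{Ric}\ge-2(n+1)$ for the metric \eqref{eq:metric}.
The first claim now follows from the Schwarz lemma of Yau and Royden \cite{Roy}.
\end{proof}

\subsection{Quadrics}

For $A\in\spl(V_\C)$, let $q_A(v)=Q(Av,v)$.
We define
\begin{equation}
\fl(M)=\{A\in\spl(V_\C)\mid q_A=0\text{ on }\wt M\},\qquad \aut(M)=\fl(M)\cap\spl(V).
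\end{equation}
We have $\dif q_A(T)=2Q(A\Omega,T)$ at $\Omega$, and $\wt M$ is a Lagrangian cone.
Hence $A\in\fl(M)$ if and only if the vector field $\Omega\mapsto A\Omega$ is tangent to $\wt M$ (cf.\ \cite{Buc}).
So $\fl(M)$ is a complex Lie algebra.
Each $A\in\fl(M)$ induces a holomorphic vector field $X_A$ on $M$ with $|X_A|_x\le\norm{A}_x$.
Note that $\fl(M)$ can be larger than the complexification of $\aut(M)$.

\begin{lemma}\label{lemma:normaliser}
Suppose that, for every $x$ in a non-empty open subset of $M$, some $Y\in\fl(M)$ acts on $F^3_x$ by a non-zero scalar.
Then $\fl(M)$ is its own normaliser in $\spl(V_\C)$.
\end{lemma}
\begin{proof}
Let $A$ normalise $\fl(M)$, and let $Y\Omega=w\Omega$ with $w\ne0$.
Then
\begin{equation}
0=q_{[A,Y]}(\Omega)=Q(AY\Omega,\Omega)+Q(A\Omega,Y\Omega)=2w\,q_A(\Omega).
\end{equation}
Thus $q_A$ vanishes on an open subset of $\wt M$, and hence on all of it.
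\end{proof}

\subsection{Nilpotent orbits}\label{ssec:orbits}

Let $N\in\spl(V)$ be nilpotent and let $F\in D$.
Assume that $NF^p\subset F^{p-1}$ for all $p$, and that $e^{\I yN}F\in D$ for all $y\ge0$.
Let $W$ be the weight filtration of $N$, centred at $3$.
By Schmid's theorem \cite[Theorem 6.16]{Sch}, see also \cite{CKS}, $(W,F)$ is a mixed Hodge structure polarised by $N$.

Its Deligne splitting $V_\C=\bigoplus_{0\le p,q\le3}I^{p,q}$ has the following standard properties \cite{CKS}.
\begin{enumerate}[label=(H\arabic*)]
\item $F^p=\bigoplus_{r\ge p}I^{r,s}$, $W_l=\bigoplus_{r+s\le l}I^{r,s}$ and $NI^{p,q}\subset I^{p-1,q-1}$.
Moreover, $Q(I^{p,q},I^{r,s})=0$ unless $p+r=q+s=3$.
\item For $l=p+q-3\ge0$, let $P^{p,q}=I^{p,q}\cap\ker N^{l+1}$.
The hermitian form $\I^{p-q}Q(u,N^l\ol v)$ is definite on $P^{p,q}$.
The space $V_\C$ is the direct sum of the $N^jP^{p,q}$ with $0\le j\le l$.
\item Replacing $F$ by $e^{\I yN}F$ replaces $I^{p,q}$ by $e^{\I yN}I^{p,q}$.
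Replacing $N$ by $cN$, with $c>0$, leaves the splitting unchanged.
\item The splitting depends continuously on $(N,F)$, as long as $N$ stays in one adjoint orbit of $G$.
\end{enumerate}
For (H4), conjugate so that $N$ is fixed.
The numbers $\dim(F^p\cap W_l)$ are upper semicontinuous, and by Hodge symmetry their sum over $p\ge1$ depends only on $W$.
So the Hodge numbers are locally constant.
Deligne's formula for $I^{p,q}$ then involves only sums and intersections of constant dimension.

The \emph{Deligne grading} $Y\in\spl(V_\C)$ acts on $I^{p,q}$ by $p+q-3$.
We define a hermitian norm $|\cdot|_{F,N}$ by making the spaces $N^jP^{p,q}$ orthogonal and setting
\begin{equation}
|N^ju|^2_{F,N}=|Q(u,N^l\ol u)|\qquad\text{for }u\in P^{p,q},\ 0\le j\le l.
\end{equation}
Since $N^{l+1}u=0$, the right-hand side does not change when $u$ is replaced by $e^{\I yN}u$.
Replacing $N$ by $cN$ multiplies the squared norm on $N^jP^{p,q}$ by $c^{l-2j}$.
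Therefore, for $c>0$,
\begin{equation}\label{eq:scaling}
|v|_{e^{\I yN}F,\,cN}=|c^{Y/2}e^{-\I yN}v|_{F,N}.
\end{equation}

\section{The space of complete PSK manifolds}\label{sec:space}

In this section we set up the compactness theory that we need.

\subsection{The period map}

The following adapts the projection argument for complete spacelike submanifolds of pseudo-hyperbolic space, cf.\ \cite{Mes,CTT}.

\begin{lemma}\label{lemma:embedding}
Let $M$ be complete and simply connected.
Then $M$ is contractible, and $M\to\cP$ is a closed embedding.
If $x,y\in M$ and $\Omega\in F^3_y$ satisfies $h(\Omega)=1$, then $d(x,y)\le\norm{\Omega}_x$.
\end{lemma}
\begin{proof}
Consider the manifold
\begin{equation}
B=\{(y,v)\mid y\in M,\ v\in V_y^{3,0}\oplus V_y^{0,3},\ h(v)=1\},
\end{equation}
which has real dimension $2n+3$.
Along a curve in $B$, write $v=a\Omega+b\ol\Omega$ with $h(\Omega)=1$ and $\dot\Omega\in V^{2,1}$.
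Then $|a|^2-|b|^2=1$.
The condition $h(\dot v,v)=0$ reads $\ol a\dot a=\ol b\dot b$, and it defines a distribution $\mathcal H$ of rank $2n+2$.
On $\mathcal H$ we have
\begin{equation}\label{eq:spacelike}
-h(\dot v)=|\dot y|^2+|\dot b|^2-|\dot a|^2=|\dot y|^2+\frac{|\dot b|^2}{1+|b|^2}.
\end{equation}

Let $\pi(y,v)$ be the component of $v$ in $V^-=V_x^{2,1}\oplus V_x^{0,3}$, a space of real dimension $2n+2$.
Since $-h(\dot v)\le\norm{\pi_*\dot v}_x^2$, the differential of $\pi$ is an isomorphism on $\mathcal H$ and does not decrease lengths.
By \eqref{eq:spacelike} and completeness, curves of finite length tangent to $\mathcal H$ stay in compact sets.
So every path in $V^-$ has horizontal lifts, and $\pi\colon B\to V^-$ is a fibre bundle.

The fibre is a connected $1$-manifold.
The fibre over $0$ contains the unit circle $C$ of $V^{3,0}_x$, and hence equals $C$.
Thus $C\hookrightarrow B$ is a homotopy equivalence.
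So is the inclusion of $C$ into the fibre of $B\to M$ over $x$.
The homotopy sequence now shows that $M$ is contractible.

Lifting the segment from $\pi(y,\Omega)$ to $0$ gives
\begin{equation}
d(x,y)\le\norm{\pi(y,\Omega)}_x\le\norm{\Omega}_x.
\end{equation}
The first inequality shows that $M\to\cP$ is injective, and the second that it is proper.
\end{proof}

From now on, we regard complete simply connected PSK manifolds as closed submanifolds of $\cP$.
The automorphism group is $\Aut(M)=\{g\in G\mid gM=M\}$.
It is a closed subgroup of $G$ with Lie algebra $\aut(M)$.

\subsection{Limits}\label{ssec:limits}

Let $\cM$ be the set of pairs $(M,x)$, where $M\subset\cP$ is complete and $x\in M$.
We say that $(M_k,x_k)\to(M,x)$ if $x_k\to x$ and, near $x$, the $M_k$ are graphs over $T_xM$ that converge uniformly to $M$.
All derivatives then converge too.
The group $G$ acts on $\cM$, and every orbit meets the subset $\cM_0$ where $F_x=F_0$.

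\begin{lemma}\label{lemma:compact}
The space $\cM_0$ is compact.
If $(M_k,x_k)\to(M,x)$, then:
\begin{enumerate}[label=(\roman*)]
\item $M$ is the set of limits in $\cP$ of sequences $y_k\in M_k$, and $y_k\to y$ implies $(M_k,y_k)\to(M,y)$;
\item every limit of elements of $\fl(M_k)$ lies in $\fl(M)$, and every limit of elements of $\Aut(M_k)$ lies in $\Aut(M)$;
\item if there are $\gamma_k\in\Aut(M_k)\smallsetminus\{1\}$ with $\gamma_k\to1$, then $\aut(M)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(M,x)\in\cM_0$.
By Lemma \ref{lemma:Lu}, $F_y$ is close to $F_0$ for all $y$ in a ball about $x$ of small uniform radius.
In the affine chart of $\Pj(V_\C)$ given by $F_0$, the projection of this ball to $V^{2,1}$ therefore changes the lengths of tangent vectors by a factor of at most $2$.
By completeness, radial segments of a uniform length lift.
So $M$ is, near $x$, the graph of a uniformly bounded holomorphic function on a ball of uniform radius.
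This graph contains a metric ball of uniform radius.

By Montel's theorem, every sequence in $\cM_0$ has a subsequence whose graphs converge to a PSK germ.
The same uniform graphs exist at all other points, so the convergence propagates along chains of overlapping graphs.
The analytic continuation of the limit germ therefore has a compact ball of uniform radius about each point, and is complete.
It is embedded by Lemma \ref{lemma:embedding}.
This proves compactness.

Suppose that $y_k\in M_k$ converges in $\cP$.
Then $d(x_k,y_k)$ is bounded by Lemma \ref{lemma:embedding}, so $y_k$ is reached by a chain of bounded length.
This gives (i), and (ii) follows from (i).
For (iii), suitable powers of the $\gamma_k$ subconverge to the elements of a non-trivial one-parameter subgroup, to which we apply (ii).
\end{proof}

\begin{defi}
A subset $\cX\subset\cM$ is \emph{invariant} if it is non-empty, closed, and preserved by $G$ and by changes of base point.
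It is \emph{minimal} if it has no proper invariant subset.
The \emph{limits} of $M$ are the members of the closure of $\{g(M,x)\mid g\in G,\ x\in M\}$.
\end{defi}

By Lemma \ref{lemma:compact}(i), the limits of $M$ form an invariant set.
By compactness of $\cM_0$ and Zorn's lemma, every invariant set contains a minimal one.
In a minimal set, each member is a limit of each other member.

\section{Nilpotent symmetries}\label{sec:nil}

In this section we find a compact family of nilpotent orbits (Lemma \ref{lemma:Y}).
We show that their Deligne gradings are symmetries (Proposition \ref{pr:grading}), and that they fill an open set (Proposition \ref{pr:open}).

\subsection{Positive triples}

\begin{lemma}\label{lemma:speed}
There is $\kappa>0$ such that $\kappa\norm{N}_x\le|X_N|_x\le\norm{N}_x$ for all $(M,x)\in\cM$ and all nilpotent $N\in\aut(M)$.
\end{lemma}
\begin{proof}
If $X_N$ vanishes at $x$, then $e^{tN}$ fixes $F_x$, and so it lies in a compact group.
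As $N$ is nilpotent, this forces $N=0$.
By Lemma \ref{lemma:compact}, the triples $(M,x,N)$ with $(M,x)\in\cM_0$ and $\norm{N}_x=1$ form a compact set.
The claim follows.
\end{proof}

Let $N\in\aut(M)$ be nilpotent and non-zero, and let $\Omega\in F^3_x$ satisfy $h(\Omega)=1$.
The function
\begin{equation}
p(y)=h(e^{\I yN}\Omega)
\end{equation}
is a real polynomial.
Let $J$ be the component of $\{p>0\}$ containing $0$.
Since $M$ is closed in $\cP$, the points $x(y)=[e^{\I yN}\Omega]$ lie in $M$ for all $y\in J$.
The map $e^{\I yN}$ sends the germ of $M$ at $x$ to the germ at $x(y)$.
In particular, $F_{x(y)}=e^{\I yN}F_x$.
The K\"ahler potential gives
\begin{equation}\label{eq:speed}
|X_N|^2_{x(y)}=-\tfrac14(\log p)''(y)>0.
\end{equation}
The logarithm of a polynomial cannot be strictly concave on all of $\R$.
Hence $J$ has a finite endpoint.

\begin{defi}
The triple $(M,x,N)$ is \emph{positive} if $[0,\infty)\subset J$.
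\end{defi}

For a positive triple, the pair $(N,F_x)$ satisfies the assumptions of \S\ref{ssec:orbits}.
Moreover, $\log p$ is concave and its derivative tends to $0$ at infinity, so $p\ge1$ on $[0,\infty)$.
Positivity is therefore preserved under limits in which $N$ stays non-zero.

\begin{lemma}\label{lemma:positive}
Let $\cX$ be an invariant set.
Suppose that some $M$ in $\cX$ has $A\in\aut(M)$ with $X_A\ne0$.
Then there is a positive triple whose pointed manifold lies in $\cX$.
\end{lemma}
\begin{proof}
If $\norm{A}_x$ were bounded on $M$, the field $X_A$ would be complete in complex time.
This contradicts Lemma \ref{lemma:Lu}.
So we may choose points $x_k$ with $\norm{A}_{x_k}\to\infty$, and elements $g_k$ with $g_k(M,x_k)\in\cM_0$.
The endomorphisms $\Ad(g_k)A/\norm{A}_{x_k}$ have norm $1$, and their eigenvalues tend to $0$.
Passing to a limit, we obtain a member of $\cX$ with a non-zero nilpotent infinitesimal automorphism $N$.
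We rename this member $M$.

After changing the sign of $N$ if necessary, $J$ has a finite lower endpoint $y_0$.
It is a zero of $p$ of some order $m\ge1$.
Consider the triples $(M,x(y_0+\varepsilon),\varepsilon N)$ as $\varepsilon\downarrow0$.
Their polynomials are
\begin{equation}
\frac{p(y_0+\varepsilon+\varepsilon y)}{p(y_0+\varepsilon)}\longrightarrow(1+y)^m.
\end{equation}
By \eqref{eq:speed} and Lemma \ref{lemma:speed}, the norms $\norm{\varepsilon N}_{x(y_0+\varepsilon)}$ stay between two positive constants.
Modulo $G$, a subsequence therefore converges to a triple with polynomial $(1+y)^m$.
This triple is positive.
\end{proof}

Fix $\cX$ as in Lemma \ref{lemma:positive}.
Among the adjoint orbits of the elements $N$ that occur in positive triples over $\cX$, choose one of smallest dimension, say $\mathcal O$.
Being a nilpotent orbit, it is preserved by positive scalars.
Define
\begin{equation}
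\cY=\{(M,x,N)\text{ positive}\mid (M,x)\in\cX,\ N\in\mathcal O,\ \norm{N}_x=1\}.
\end{equation}

\begin{lemma}\label{lemma:Y}
The set $\cY$ is compact modulo $G$.
Let $(M,x,N)\in\cY$, and put $c(y)=1/\norm{N}_{x(y)}$.
Then $(M,x(y),c(y)N)\in\cY$ for all $y\in J$.
The function $c$ takes every positive value on $J$, and it is bounded away from $0$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
A limit of elements of $\cY$ is a positive triple over $\cX$, with $N$ in the closure of $\mathcal O$.
The frontier of $\mathcal O$ consists of orbits of smaller dimension, so $N\in\mathcal O$.
Compactness now follows from Lemma \ref{lemma:compact}.

We have $J=(y_0,\infty)$ with $y_0$ finite, so all the triples $(M,x(y),c(y)N)$ are positive.
By \eqref{eq:speed} and Lemma \ref{lemma:speed}, $c(y)$ tends to $0$ as $y\downarrow y_0$, and to $\infty$ as $y\to\infty$.
\end{proof}

\subsection{Gradings as symmetries}

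By (H4), the Deligne splitting and the norm $|\cdot|_{F_x,N}$ are continuous on $\cY$.
They are also $G$-equivariant.
For a triple in $\cY$ with Deligne grading $Y$, put
\begin{equation}
T_y=c(y)^{Y/2}e^{-\I yN},\qquad y\in J.
\end{equation}
By (H3) and \eqref{eq:scaling}, $T_y$ carries the splitting and the norm of $(M,x(y),c(y)N)$ to those of $(M,x,N)$.

\begin{prop}\label{pr:grading}
For every $(M,x,N)\in\cY$, the Deligne grading $Y$ lies in $\fl(M)$ and acts on $F^3_x$ by a non-zero scalar.
\end{prop}
\begin{proof}
The line $F^3_x$ equals $I^{3,w}$ for some $w$, and $Y$ acts on it by $w$.
Let $\Omega\in F_x^3$ satisfy $|\Omega|_{F_x,N}=1$.
By Lemma \ref{lemma:speed}, $N\Omega$ is a non-zero element of $I^{2,w-1}$.
Hence $w\ge1$.

Let $U=\bigoplus_qI^{2,q}$ and $U'=\bigoplus_{p\le1}I^{p,q}$.
The tangent space of $\wt M$ at $\Omega$ is $\C\Omega\oplus U$.
So the germ of $M$ at $x$ is a graph
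\begin{equation}
\Big\{\Big[\Omega+u+\sum_{m\ge2}f_m(u)\Big]\ \Big|\ u\in U\text{ small}\Big\},\qquad f_m\in\mathrm{Hom}(\mathrm{Sym}^mU,U').
\end{equation}
The norm of $f_m$ with respect to $|\cdot|_{F_x,N}$ does not depend on the phase of $\Omega$.
It is a continuous $G$-invariant function on $\cY$, and hence is bounded by a constant $C_m$.

We apply this bound to the triple $(M,x(y),c(y)N)$ and transport it by $T_y$.
The map $e^{-\I yN}$ sends the germ of $M$ at $x(y)$ back to the germ at $x$.
So the transported germ is the image of the germ at $x$ under $\tau_c=c^{(Y-w)/2}$, where $c=c(y)$.
The map $\tau_c$ fixes $\Omega$ and preserves $U$ and $U'$.
By Lemma \ref{lemma:Y}, we conclude that
\begin{equation}
|\tau_c\circ f_m\circ\tau_c^{-1}|_{F_x,N}\le C_m\qquad\text{for all }c\in(0,\infty).
\end{equation}

In an eigenbasis of $Y$, each coefficient of $f_m$ is multiplied by a power of $c$.
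The only power that is bounded on $(0,\infty)$ is $c^0$.
Thus every $f_m$ is invariant under $\tau_c$, and so is the germ of $M$ at $x$.
It follows that $Y$ is tangent to $\wt M$ near $\Omega$, that is, $Y\in\fl(M)$.
\end{proof}

\begin{prop}\label{pr:open}
If $(M,x,N)\in\cY$, then $(M,x',N/\norm{N}_{x'})\in\cY$ for all $x'\in M$ near $x$.
\end{prop}
\begin{proof}
We must show that $(M,x',N)$ is positive.
The Deligne splitting at $x$ induces a bigrading $\bigoplus\spl^{r,s}$ of $\spl(V_\C)$.
Put $\fq_r=\bigoplus_s\spl^{r,s}$ and $\fq=\bigoplus_{r<0}\fq_r$.
Then $N\in\fq_{-1}$, and $\fq$ is a nilpotent subalgebra complementary to the stabiliser of $F_x$.
So for $x'$ near $x$ we can write $F_{x'}=uF_x$, where $u\in\exp\fq$ tends to $1$ as $x'\to x$.

We claim that $u$ commutes with $N$.
Since $X_N$ is tangent to $M$, Griffiths transversality gives $NF_{x'}^p\subset F_{x'}^{p-1}$.
Thus $N'=u^{-1}Nu$ maps $F_x^p$ into $F_x^{p-1}$.
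As $N'\in\fq$, this means $N'\in\fq_{-1}$.
On the other hand, $N'-N\in\bigoplus_{r\le-2}\fq_r$.
Hence $N'=N$.

In particular $u$ preserves $W$, so $u-1$ has only non-positive weights for $\mathrm{ad}\,Y$.
We also have
\begin{equation}
T_y(u-1)T_y^{-1}=c(y)^{Y/2}(u-1)c(y)^{-Y/2}.
\end{equation}
For $y\ge0$, the function $c(y)$ is bounded away from $0$.
So the norm of this operator is at most $C\norm{u-1}_x$, with $C$ independent of $y$ and $x'$.
By compactness, the norms $|\cdot|_{F_x,N}$ and $\norm{\cdot}_x$ are uniformly equivalent on $\cY$.
For $x'$ close to $x$, we therefore have
\begin{equation}
\norm{u-1}_{x(y)}\le\tfrac14\qquad\text{for all }y\ge0.
\end{equation}

Let $\Omega_y=e^{\I yN}\Omega$, where $\Omega$ spans $F^3_x$.
Then $h(\Omega_y)=\norm{\Omega_y}^2_{x(y)}$, and $h$ is bounded by the Hodge norm.
The vector $u\Omega$ spans $F^3_{x'}$, and for $y\ge0$ we get
\begin{equation}
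h(e^{\I yN}u\Omega)=h(u\Omega_y)\ge\big(1-\tfrac12-\tfrac1{16}\big)\,h(\Omega_y)>0.\qedhere
\end{equation}
\end{proof}

\section{Homogeneous limits}\label{sec:main}

In this section we prove the main theorem (Theorem \ref{th:main}) and then derive its consequences.

\subsection{Minimal sets}

\begin{theo}\label{th:main}
Let $M$ be a complete simply connected PSK manifold with $\aut(M)\ne0$.
Then every minimal set of limits of $M$ consists of the $G$-translates of one homogeneous PSK manifold.
A split solvable subgroup of $G$ acts simply transitively on that manifold.
\end{theo}
\begin{proof}
Let $\cX$ be such a minimal set.
Normalising conjugates of a non-zero element of $\aut(M)$ and applying Lemma \ref{lemma:compact}(ii), we see that every member of $\cX$ has non-zero $\aut$.
It suffices to find one member with a simply transitive split solvable group, because a homogeneous manifold is its own only limit.

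Suppose first that some member has $A\ne0$ in $\aut$ with $X_A=0$.
Its cone then lies in an eigenspace $\ker(A-\lambda)$.
So $F_x^2\subset\ker(A-\lambda)$ and $\ol{F_x^2}\subset\ker(A-\ol\lambda)$.
These two spaces span $V_\C$ and $A\ne0$, so $\lambda\ne\ol\lambda$ and $F_x^2$ is constant.
The member is then the ball $\Pj(F^2_x)\cap\cP$, which is complex hyperbolic space, and we are done.

Otherwise \S\ref{sec:nil} applies.
We rename $M$ so that $(M,x,N)\in\cY$ for some $x$ and $N$.
By Propositions \ref{pr:grading} and \ref{pr:open} and Lemma \ref{lemma:normaliser}, the algebra $\fl=\fl(M)$ is its own normaliser.
Its stabiliser
\begin{equation}
S=\{g\in G\mid\Ad(g)\fl=\fl\}
\end{equation}
is therefore a real algebraic group with Lie algebra $\fl\cap\spl(V)=\aut(M)$.
By the Levi and Iwasawa decompositions, $S$ has a closed, cocompact, connected split solvable subgroup $T$.
The group $T$ is contractible, has no non-trivial compact subgroup, and is contained in $\Aut(M)$.

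We next show that $T$ acts cocompactly on $M$.
By Lemma \ref{lemma:compact}(ii), the dimension of $\fl$ cannot drop in a limit.
By minimality, it is constant on $\cX$.
Hence $M'\mapsto\fl(M')$ is a continuous equivariant map from $\cX$ to a Grassmannian.
Again by minimality, the $G$-orbits of $\fl(M')$ and $\fl$ lie in each other's closures.
Orbits of real algebraic actions are locally closed \cite[\S3.1]{Zim}.
So these two orbits coincide, and they are homeomorphic to $G/S$.

The image of the compact set $\cX\cap\cM_0$ is thus a compact subset of $G/S$.
Consequently, there is a compact set $K\subset G$ such that
\begin{equation}
x\in M,\quad gF_x=F_0\qquad\Longrightarrow\qquad g\in KT.
\end{equation}
Every $x\in M$ therefore has a translate $tx$, with $t\in T$, such that $F_{tx}\in K^{-1}F_0$.
By Lemma \ref{lemma:embedding}, the points with this property form a compact subset of $M$.

The group $T$ acts properly on $D$, and hence on $M$.
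It acts freely, since it has no non-trivial compact subgroup.
So $M/T$ is a closed manifold.
Both $M$ and $T$ are contractible, and hence so is $M/T$.
A closed contractible manifold is a point.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:cocompact}
If $\Aut(M)$ acts cocompactly on a complete simply connected PSK manifold $M$, then it is transitive or discrete.
\end{cor}
\begin{proof}
Suppose that $g_k(M,x_k)$ converges.
Using $\Aut(M)$, we may assume that the $x_k$ lie in a compact set.
Then $g_k$ is bounded, because $G$ acts properly on $D$.
So all limits of $M$ are translates of $M$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{cor}\label{cor:margulis}
Let $\mathcal U\subset\cM$ be a $G$-invariant open set containing every pair $(M,x)$ with $M$ homogeneous.
There are $\delta,R>0$ with the following property.
If $(M,x)\in\cM$ has an automorphism $\gamma$ with $0<\norm{\gamma-1}_x<\delta$, then $(M,y)\in\mathcal U$ for some $y$ with $d(x,y)\le R$.
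\end{cor}
\begin{proof}
Otherwise there are counterexamples $(M_k,x_k)\in\cM_0$ with $\delta=1/k$ and $R=k$.
By Lemma \ref{lemma:compact}(iii), they subconverge to some $(M,x)$ with $\aut(M)\ne0$.
By Theorem \ref{th:main}, we have $(M,y)\in\mathcal U$ for some $y\in M$.
Choose $y_k\in M_k$ converging to $y$.
Then $(M_k,y_k)\in\mathcal U$ for large $k$, while $d(x_k,y_k)$ is bounded.
This is a contradiction.
\end{proof}

\begin{cor}\label{cor:ends}
Under assumption (b) or (c) of the theorem in the introduction, $M$ has a homogeneous limit.
\end{cor}
\begin{proof}
A limit of a limit is a limit.
So by Theorem \ref{th:main}, it is enough to find a limit with $\aut\ne0$.

Assume (b), and let $\Gamma\subset\Aut(M)$ be the deck group.
Choose $x_k\in M$ whose images leave every compact subset of $M/\Gamma$.
The unit balls about these images have volume tending to $0$.
The unit balls of $M$ have volume bounded below, by the uniform graphs in the proof of Lemma \ref{lemma:compact}.
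So the number of $\gamma\in\Gamma$ with $d(x_k,\gamma x_k)\le2$ tends to infinity.
After we move $F_{x_k}$ to $F_0$, these elements lie in a fixed compact subset of $G$, by Lemma \ref{lemma:Lu}.
Two of them are therefore arbitrarily close, and Lemma \ref{lemma:compact}(iii) applies.

Assume (c).
We use curve selection, definable choice and the monotonicity theorem \cite{vdD}.
The given open set contains a definable curve $x(t)$ that tends to the boundary of $\cP$ as $t\downarrow0$.
For small $t$, there is a continuous definable curve $g(t)\in G$ with $g(t)F_{x(t)}=F_0$.
It leaves every compact set as $t\downarrow0$.
The Taylor coefficients of the graph of $g(t)(M,x(t))$ are bounded definable functions of $t$, so they converge.
By compactness, the whole curve $g(t)(M,x(t))$ converges to some $(M',x')$.

We now follow an idea of Peterzil and Steinhorn \cite{PS}.
Given $r>0$ and $t$, choose $s<t$ such that $g(s)g(t)^{-1}-1$ has norm $r$ at $F_0$.
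As $t\downarrow0$, the elements $g(s)g(t)^{-1}$ subconverge to some $\gamma_r$.
Both $g(t)M$ and $g(s)M$ converge to $M'$, so $\gamma_rM'=M'$ by Lemma \ref{lemma:compact}(i).
Since $r$ is arbitrary, $\Aut(M')$ is not discrete.

Finally, suppose that the prepotential is algebraic.
Then $M$ lies in an algebraic variety $Z$ of dimension $n$.
It is the closure in $\cP$ of a component of the smooth part of $Z\cap\cP$.
So $M$ is semialgebraic and non-compact, and (c) holds.
\end{proof}

\begin{rmk}
Some hypothesis is needed.
Let $\Sigma$ be a closed Riemann surface with canonical bundle $K$.
Take a line bundle $L$ with $\deg K<2\deg L<3\deg K$ and a non-zero section $C$ of $K^3L^{-2}$.
The system of Hodge bundles $L\oplus LK^{-1}\oplus L^{-1}K\oplus L^{-1}$ with Higgs field $(1,C,1)$ is stable.
By \cite{Sim}, it defines a PSK structure on $\Sigma$.
Since $C$ has zeros, the universal cover is not homogeneous, and it is its own only limit.
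\end{rmk}

\subsection{The c-map}

Let $M$ be complete and simply connected, and let $k\ge0$.
Denote by $\widehat N_{2k}(M)$ the universal cover of the c-map space with deformation parameter $k$.
Since $M$ is contractible, this is $M\times(\sqrt{2k},\infty)\times V\times\R$, with coordinates $(x,r,\Phi,t)$.
In the form given in \cite{MS}, its metric is
\begin{equation}\label{eq:cmap}
\begin{split}
g_{2k}&=\frac{r^2+2k}{(r^2-2k)^2}\,\dif r^2+\frac{r^2}{r^2-2k}\,g_M
+\frac{\mathrm{Re}\,h_{\mathrm W}(\dif\Phi,\dif\Phi)}{r^2-2k}
+\frac{4k\,\mathrm{Re}\,h_L(\dif\Phi,\dif\Phi)}{(r^2-2k)^2}\\
&\quad+\frac{4r^2}{(r^2+2k)(r^2-2k)^2}\Big(\dif t+k\alpha-\frac12Q(\Phi,\dif\Phi)\Big)^2.
\end{split}
\end{equation}
Here $h_{\mathrm W}$ is the Weil hermitian form, $h_L$ is the hermitian form of $F^3$, and $\alpha$ is a connection form of $F^3$.

For $k=0$, the metric is preserved by $\Aut(M)$, by the Heisenberg group $\Heis$ of $V$, and by the dilations $(r,\Phi,t)\mapsto(\lambda r,\lambda\Phi,\lambda^2t)$.
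The group $\R_{>0}\ltimes\Heis$ is simply transitive on the fibres over $M$.
Recall that an \emph{Alekseevsky space} is a quaternionic K\"ahler manifold of negative scalar curvature with a simply transitive split solvable group of isometries.

\begin{cor}\label{cor:cmap}
Let $M$ be a complete simply connected PSK manifold.
\begin{enumerate}[label=(\roman*)]
\item If $M$ satisfies (a), (b) or (c), then for every $k\ge0$ the manifold $\widehat N_{2k}(M)$ has an Alekseevsky space as a smooth pointed limit.
\item If $\Aut(M)\ltimes(\R_{>0}\ltimes\Heis)$ acts cocompactly on $\widehat N_0(M)$, then either $\widehat N_0(M)$ is an Alekseevsky space, or $\Aut(M)$ is discrete and $M/\Aut(M)$ is a compact orbifold.
\end{enumerate}
\end{cor}
\begin{proof}
Let $M'$ be a homogeneous manifold as in Theorem \ref{th:main}, with its group $T$.
The split solvable group $T\ltimes(\R_{>0}\ltimes\Heis)$ is simply transitive on $\widehat N_0(M')$, which is therefore an Alekseevsky space.

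A dilation by $\lambda$ replaces $k$ by $k/\lambda^2$ in \eqref{eq:cmap}.
Letting $\lambda\to\infty$, we see that $\widehat N_0(M)$ is a pointed limit of $\widehat N_{2k}(M)$, for any choice of base point in $M$.
The metric $g_0$ depends continuously on the periods and their derivatives.
So if $M'$ is a limit of $M$, then $\widehat N_0(M')$ is a pointed limit of $\widehat N_0(M)$.
A diagonal argument proves (i).

The orbit space in (ii) is $M/\Aut(M)$.
So (ii) follows from Corollary \ref{cor:cocompact} and Theorem \ref{th:main}.
\end{proof}

\begin{thebibliography}{dWVP92}
\bibitem[Ale75]{Ale} D.~V. Alekseevsky, Classification of quaternionic spaces with a transitive solvable group of motions, \emph{Math. USSR Izv.} 9 (1975).
\bibitem[Ben60]{Ben} J.-P. Benz\'ecri, Sur les vari\'et\'es localement affines et localement projectives, \emph{Bull. Soc. Math. France} 88 (1960).
\bibitem[BL23]{BL} C. B\"ohm, R. Lafuente, Non-compact Einstein manifolds with symmetry, \emph{J. Amer. Math. Soc.} 36 (2023).
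\bibitem[Buc06]{Buc} J. Buczy\'nski, Legendrian subvarieties of projective space, \emph{Geom. Dedicata} 118 (2006).
\bibitem[Cec89]{Cec89} S. Cecotti, Homogeneous K\"ahler manifolds and $T$-algebras in $N=2$ supergravity and superstrings, \emph{Comm. Math. Phys.} 124 (1989).
\bibitem[Cec20]{Cec20} S. Cecotti, Special geometry and the swampland, arXiv:2004.06929.
\bibitem[CHM12]{CHM} V. Cort\'es, X. Han, T. Mohaupt, Completeness in supergravity constructions, \emph{Comm. Math. Phys.} 311 (2012).
\bibitem[CKS86]{CKS} E. Cattani, A. Kaplan, W. Schmid, Degeneration of Hodge structures, \emph{Ann. of Math.} 123 (1986).
\bibitem[Cor96]{Cor96} V. Cort\'es, Alekseevskian spaces, \emph{Differential Geom. Appl.} 6 (1996).
\bibitem[Cor98]{Cor98} V. Cort\'es, On hyper-K\"ahler manifolds associated to Lagrangian K\"ahler submanifolds of $T^*\C^n$, \emph{Trans. Amer. Math. Soc.} 350 (1998).
\bibitem[Cor22]{Cor22} V. Cort\'es, A note on quaternionic K\"ahler manifolds with ends of finite volume, arXiv:2205.13806.
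\bibitem[CTT19]{CTT} B. Collier, N. Tholozan, J. Toulisse, The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$, \emph{Duke Math. J.} 168 (2019).
\bibitem[dWVP92]{dWVP} B. de Wit, A. Van Proeyen, Special geometry, cubic polynomials and homogeneous quaternionic spaces, \emph{Comm. Math. Phys.} 149 (1992).
\bibitem[Fra89]{Fra} S. Frankel, Complex geometry of convex domains that cover varieties, \emph{Acta Math.} 163 (1989).
\bibitem[Fre99]{Fre} D. Freed, Special K\"ahler manifolds, \emph{Comm. Math. Phys.} 203 (1999).
\bibitem[HLW26]{HLW} Z. Hu, K. Liu, X. Wan, Transverse rational curves and the LeBrun--Salamon conjecture, arXiv:2610.10410.
\bibitem[Lin20]{Lin} D. Lindemann, Limit geometry of complete projective special real manifolds, arXiv:2009.12956.
\bibitem[Lu01]{Lu} Z. Lu, On the Hodge metric of the universal deformation space of Calabi--Yau threefolds, \emph{J. Geom. Anal.} 11 (2001).
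\bibitem[Mes07]{Mes} G. Mess, Lorentz spacetimes of constant curvature, \emph{Geom. Dedicata} 126 (2007).
\bibitem[MS21]{MS} M. Mantegazza, A. Saha, The c-map as a functor on certain variations of Hodge structure, arXiv preprint (2021).
\bibitem[Nad90]{Nad} A. Nadel, Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle, \emph{Ann. of Math.} 132 (1990).
\bibitem[PS99]{PS} Y. Peterzil, C. Steinhorn, Definable compactness and definable subgroups of o-minimal groups, \emph{J. London Math. Soc.} 59 (1999).
\bibitem[Roy80]{Roy} H. Royden, The Ahlfors--Schwarz lemma in several complex variables, \emph{Comment. Math. Helv.} 55 (1980).
\bibitem[Sch73]{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, \emph{Invent. Math.} 22 (1973).
\bibitem[Sim88]{Sim} C. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math. Soc.} 1 (1988).
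\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem[Zim84]{Zim} R. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
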